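\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\DeclareMathOperator{\DIV}{div}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[The sharp time scale in the Stein gradient descent method]{Failure of uniform-in-time propagation of chaos and the sharp time scale in the Stein gradient descent method}
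\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein gradient descent method approximates a target distribution by $N$ deterministic particles. The target is recovered if first $N\to\infty$ and then $t\to\infty$, and a central question is whether the two limits can be taken jointly in an arbitrary way. We show that under the standard assumptions they cannot, and we determine the exact time scale. For every smooth bounded kernel whose Stein discrepancy identifies the target, we prove a subexponential stability estimate. It justifies the mean-field approximation up to time $A\log N$ for every $A$. On any longer time scale the approximation can fail, already for a Gaussian target on the line and independent initial positions. We construct a smooth, strictly positive definite kernel, not translation invariant, for which the mean-field solution converges to the target, while for infinitely many $N$, at a deterministic time and with probability at least $1/3$, almost all particles gather near a single point.
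\end{abstract}

\maketitle

\section{Introduction}

The Stein (variational) gradient descent method of Liu and Wang \cite{LW} is an algorithm for sampling from a density $\rho_\infty\propto e^{-V}$ on $\R^d$ whose normalization is not known. One fixes a positive definite kernel $K(x,y)$. A probability measure $\mu$ is then moved in the direction which decreases the Kullback--Leibler divergence $\KL(\mu\|\rho_\infty)$ fastest, the speed being measured in the reproducing kernel Hilbert space of $K$. This direction is
\begin{equation}\label{eq:v}
v[\mu](x)=\int_{\R^d}\big(\nabla_yK(x,y)-K(x,y)\,\nabla V(y)\big)\diff\mu(y).
\end{equation}
The formula makes sense for discrete measures and leads to the particle system
\begin{equation}\label{eq:ode}
\partial_tx^i(t)=v[\rho^N_t](x^i(t)),\qquad \rho^N_t=\frac1N\sum_{i=1}^N\delta_{x^i(t)},
\end{equation}
with the mean-field equation
\begin{equation}\label{eq:pde}
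\partial_t\rho_t+\DIV(\rho_t\,v[\rho_t])=0.
\end{equation}

Lu, Lu and Nolen \cite{LLN} proved that $\rho_t\to\rho_\infty$ as $t\to\infty$ and that $\rho^N_t\to\rho_t$ on bounded time intervals, with an error that grows doubly exponentially in time. Carrillo and Skrzeczkowski \cite{CS} deduced that the joint limit holds on the scale $t\approx\log\log N$; see also \cite{SM}. They also showed that particles starting within $1/N$ of $\rho_\infty$ stay close to it until $t\approx\sqrt N$. What one would like to know is that no restriction on $t$ is needed, so that running the algorithm for longer does no harm. This is the property of \emph{uniform-in-time propagation of chaos},
\begin{equation}\label{eq:upoc}
\sup_{t\ge0}\,\E\,\|\rho^N_t-\rho_t\|_{\BL^*}\to0\qquad\text{as }N\to\infty,
\end{equation}
where the $x^i(0)$ are independent with law $\rho_0$ and $\|\cdot\|_{\BL^*}$ is the bounded Lipschitz norm. For general smooth bounded kernels, results of this kind are available only after averaging in time \cite{BBG,BBK}.

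\subsection{Main results}
We prove that \eqref{eq:upoc} is false in general, and we find the exact range of times on which it holds. The first result applies to the usual kernels, including the Gaussian and the inverse multiquadric ones.

\begin{thm}[subexponential stability]\label{thm:stab}
Let $K$ and $V$ satisfy Assumption \ref{ass}. Let $\rho_t$ be a measure solution to \eqref{eq:pde} with $\KL(\rho_0\|\rho_\infty)<\infty$. Then $\rho_t\to\rho_\infty$ narrowly, and for every $\eps>0$ there is $C_\eps$ such that every measure solution $\mu_t$ satisfies
\begin{equation}\label{eq:subexp}
\W_2(\mu_t,\rho_t)\le C_\eps\,e^{\eps t}\,\W_2(\mu_0,\rho_0)
\end{equation}
whenever the right-hand side is at most $1$.
\end{thm}

A sampling error $N^{-a}$ therefore remains small until time $A\log N$, however large $A$ is. Our main result says that just beyond these times the method can break down completely.

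\begin{thm}[collapse]\label{thm:main}
Let $d=1$, let $V$ be as in Assumption \ref{ass}, for instance $V(x)=x^2/2$, and let $x_*$ be the median of $\rho_\infty$. Let $\eps>0$ and let $(T_N)$ be any sequence with $\limsup T_N/\log N=\infty$. Then there exist
\begin{itemize}
\item a strictly positive definite kernel $K$ in the Schwartz class of $\R^2$ which satisfies Assumption \ref{ass},
\item a smooth probability density $\rho_0\le C\rho_\infty$,
\item integers $N_n\to\infty$ and deterministic times $t_n\to\infty$ with $t_n\le T_{N_n}$,
\end{itemize}
such that the particles \eqref{eq:ode}, sampled initially independently from $\rho_0$, satisfy
\begin{equation}\label{eq:collapse}
\PP\Big(\rho^{N_n}_{t_n}\big([x_*-\eps,x_*+\eps]\big)\ge1-\eps\Big)\ge\frac13\qquad\text{for all }n.
\end{equation}
The mean-field solution converges narrowly to $\rho_\infty$, but $\inf_t\KL(\rho_t\|\rho_\infty)>0$.
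\end{thm}

\begin{cor}[sharp time scale]\label{cor}
For a sequence $T_N>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $T_N=O(\log N)$.
\item[(ii)] For all $d$, $K$, $V$ as in Assumption \ref{ass}, and all $\rho_0$ with finite third moment and $\KL(\rho_0\|\rho_\infty)<\infty$, we have $\sup_{t\le T_N}\E\|\rho^N_t-\rho_t\|_{\BL^*}\to0$.
\end{itemize}
\end{cor}

We make four comments. First, time averaging cannot be removed from the known convergence theorems. For the Gaussian target our example satisfies the hypotheses of \cite[Theorem 1]{BBG} and \cite[Assumption 2.1]{BBK}. In particular, the average over $[0,T]$ of the expected squared Stein discrepancy is $O(1/T+1/N)$. At the times $t_n$, however, the expected Stein discrepancy stays away from zero; see the end of Section \ref{sect:induction}.

Second, for this kernel $\rho_\infty$ is not Lyapunov stable in $\|\cdot\|_{\BL^*}$, although it attracts every solution with finite entropy. Indeed, for a large fixed $s$ and $n\to\infty$, the measure $\rho^{N_n}_s$ is close to $\rho_\infty$ with probability tending to one, and it later collapses with probability at least $1/3$.

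Third, the example transfers to $d\ge2$ if matrix-valued kernels \cite{WTBL} are allowed. Take the standard Gaussian target and the diagonal kernel whose first entry is $K(x_1,y_1)$ and whose other entries are $e^{-|x-y|^2}$. The first coordinates then solve the one-dimensional system.

Fourth, the kernel in Theorem \ref{thm:main} is built for the purpose. It is not of the form $K(x-y)$ considered in \cite{LLN,CS}, and we do not decide whether \eqref{eq:upoc} holds for, say, the Gaussian kernel. The theorem shows that a proof for such a kernel must use more than regularity, strict positivity, entropy dissipation and linear stability of the target.

The idea of the construction is as follows. A cluster of mass $q$ and width $e^{-1/q}$ is almost invisible in weak norms, yet it carries entropy of order one. When it expands, it can compress mass elsewhere, as through a lever, and pass on almost all of this entropy. We build two chains of levers. In the \emph{relay}, entropy is passed to lighter and lighter clusters. The mean-field solution follows the relay forever and so converges weakly. In the \emph{cascade}, entropy is passed to heavier and heavier clusters, until the bulk is compressed to a point. Each stage of the relay contains a weakly unstable switch, which the mean-field solution leaves balanced. Sampling noise tips it after a time proportional to $\log N$ and redirects the entropy into the cascade.

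Let us place the results in the literature. Uniform-in-time estimates without averaging are known under additional structure. This includes Gaussian targets with bilinear kernels and their conjugates \cite{LGBP,BBK}, dynamics with added Langevin noise \cite{BK}, and the kernels of Teolis and de Hoop \cite{TH}, built from the Langevin generator so that a discrepancy decreases along the particle flow. Rates for \eqref{eq:pde} with special kernels are obtained in \cite{CSW,CCCF}. The estimate of \cite{LLN} was reduced to a single exponential in \cite{KSALG} for bounded $\nabla V$, and a similar improvement for kernels with a bilinear part is given in \cite{BBK}. To our knowledge, neither \eqref{eq:subexp} nor a counterexample to \eqref{eq:upoc} was known.

Some ingredients come from earlier work. Theorem \ref{thm:stab} combines the coupling of Dobrushin \cite{Dob} with dissipativity of the linearization at $\rho_\infty$, which appears in \cite{DNS,KSALG} and, in dual form, in \cite[Lemma 5.1]{CS}. The change of variables in Section \ref{sect:interval} is a case of the conjugacy principle of \cite{BBK}. Breakdown of a mean-field limit at time $\log N$ was shown by Han-Kwan and Nguyen \cite{HN} near unstable equilibria of the Vlasov equation. Here the equilibrium is linearly stable, and the instabilities lie along a trajectory converging to it.

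Section \ref{sect:setting} contains the setting and the assumptions, and Section \ref{sect:stab} the proof of Theorem \ref{thm:stab}. In Section \ref{sect:interval} we move the one-dimensional problem to the unit interval. The cascade and the relay are constructed in Sections \ref{sect:cascade} and \ref{sect:relay}. They are combined in Section \ref{sect:induction} to prove Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Measure solutions and assumptions on the kernel and the potential}\label{sect:setting}

We write $\W_p$ for the Wasserstein distance and $X^{\#}\mu$ for the push-forward of $\mu$ by $X$. The norm $\|\mu\|_{\BL^*}$ is the supremum of $\int\varphi\diff\mu$ over $1$-Lipschitz functions with $|\varphi|\le1$. An absolutely continuous measure is identified with its density.

\begin{Ass}\label{ass}
We assume that:
\begin{itemize}
\item $V\ge0$ is smooth, $\nabla^2V$ and $\nabla^3V$ are bounded, and $\int e^{-V/2}\diff x<\infty$;
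\item $K$ is symmetric and positive definite, and $\partial_x^\alpha\partial_y^\beta K$ is continuous and bounded for $|\alpha|,|\beta|\le3$;
\item $K$ identifies the target: if $\mu$ is a probability measure with $\int|\nabla V|^2\diff\mu<\infty$ and $v[\mu]=0$, then $\mu=\rho_\infty$.
\end{itemize}
\end{Ass}

The last condition holds for translation-invariant kernels with positive spectral density. For them, $v[\mu]=0$ forces the Fourier transform of $\nabla\mu+\mu\nabla V$ to vanish.

Let $\HH$ be the Hilbert space of vector fields whose components lie in the reproducing kernel space of $K$. Let $\T w=\DIV w-\nabla V\cdot w$ be the Stein operator. The reproducing property gives
\begin{equation}\label{eq:rkhs}
\|w\|_{C^3}\le C\|w\|_\HH,\qquad \langle v[\mu],w\rangle_\HH=\int\T w\diff\mu .
\end{equation}
The number $\|v[\mu]\|_\HH$ is the \emph{Stein discrepancy} of $\mu$. For $w_1,w_2$ in the unit ball of $\HH$, both $\varphi=\T w_1$ and $\varphi=w_2\cdot\nabla\T w_1$ satisfy
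\begin{equation}\label{eq:test}
|\varphi|+|\nabla\varphi|\le C\,(1+|\nabla V|).
\end{equation}

\begin{Def}[measure solution]
Let $\mu_0$ be a probability measure with finite second moment. The measure solution to \eqref{eq:pde} starting from $\mu_0$ is $\mu_t=X_t^{\#}\mu_0$, where $\partial_tX_t=v[\mu_t]\circ X_t$ and $X_0=\mathrm{id}$.
\end{Def}

By \eqref{eq:rkhs} and \eqref{eq:test}, this is an ODE in $L^2(\mu_0)$ with a locally Lipschitz right-hand side of linear growth. The solution is therefore unique and global. The empirical measure in \eqref{eq:ode} is a measure solution. The curve $t\mapsto v[\mu_t]\in\HH$ is locally Lipschitz, and
\begin{equation}\label{eq:dv}
\partial_t\langle v[\mu_t],w\rangle_\HH=\int v[\mu_t]\cdot\nabla\T w\diff\mu_t\qquad\text{for }w\in\HH.
\end{equation}

The following facts are essentially those of \cite{Liu,LLN}.

\begin{lem}\label{lem:mf}
If $\KL(\rho_0\|\rho_\infty)<\infty$, then $\sup_t\int|\nabla V|^2\diff\rho_t<\infty$, $\|v[\rho_t]\|_\HH\to0$, and $\rho_t\to\rho_\infty$ narrowly.
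\end{lem}

\begin{proof}
Along trajectories, $\partial_t\log(\rho_t/\rho_\infty)(X_t)=-\T v[\rho_t](X_t)$. Hence
\[
\KL(\rho_t\|\rho_\infty)+\int_0^t\|v[\rho_s]\|_\HH^2\diff s=\KL(\rho_0\|\rho_\infty).
\]
The entropy bound gives tightness, and also $\frac12\int V\diff\rho_t\le\KL(\rho_0\|\rho_\infty)+\log\int e^{V/2}\diff\rho_\infty$. Since $V\ge0$ has bounded Hessian, $|\nabla V|^2\le CV$, and the first claim follows. By \eqref{eq:dv}, the integrable function $\|v[\rho_t]\|^2_\HH$ is Lipschitz, so it tends to zero. As $|\nabla V|$ is uniformly integrable, every narrow limit point $\mu$ satisfies $v[\mu]=0$, and so $\mu=\rho_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sect:stab}

We estimate the distance between two solutions together with the distance between their velocities in $\HH$. The next lemma uses only \eqref{eq:rkhs}--\eqref{eq:dv} and the bound on $\nabla^2V$. It will be applied later with $V=0$ as well.

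\begin{lem}\label{lem:stab}
Let $\rho_t$ be a measure solution with $M=\sup_t\int|\nabla V|^2\diff\rho_t<\infty$, and let $\kappa\in(0,1)$. Suppose that for all $t\ge t_0$
\begin{equation}\label{eq:quiet}
\|v[\rho_t]\|_\HH\le\kappa^2,\qquad \sup_{\|w\|_\HH\le1}\int w\cdot\nabla\T w\diff\rho_t\le\kappa .
\end{equation}
Then every measure solution $\mu_t$ satisfies $\W_2(\mu_t,\rho_t)\le C'e^{C_*\kappa t}\,\W_2(\mu_0,\rho_0)$ whenever the right-hand side is at most $1$. Here $C_*$ depends only on $M$, $\|\nabla^2V\|_\infty$ and the constants in \eqref{eq:rkhs}--\eqref{eq:test}, while $C'$ depends also on $\kappa$ and $t_0$.
\end{lem}

\begin{proof}
Transport an optimal coupling of $\mu_0$ and $\rho_0$ by the two flows, and let $W(t)\ge\W_2(\mu_t,\rho_t)$ be the resulting $L^2$ distance. Put $w=v[\mu_t]-v[\rho_t]$ and $Q=\|w\|_\HH$. As long as $W\le1$, the Cauchy--Schwarz inequality gives $|\int\varphi\diff(\mu_t-\rho_t)|\le CW$ for every $\varphi$ satisfying \eqref{eq:test}. In particular $Q\le CW$. Moreover,
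\[
\partial_tW\le C\|v[\rho_t]\|_\HH\,W+CQ,
\]
and by \eqref{eq:dv}
\[
\frac12\partial_tQ^2=\int v[\mu_t]\cdot\nabla\T w\diff(\mu_t-\rho_t)+\int w\cdot\nabla\T w\diff\rho_t .
\]
On $[0,t_0]$ we only use $\partial_tW\le CW$. For $t\ge t_0$, and as long as $W\le\kappa^2$, we have $\|v[\mu_t]\|_\HH\le C\kappa^2$. Therefore
\[
\partial_tW\le C\kappa^2W+CQ,\qquad \partial_tQ\le C\kappa^2W+\kappa Q,
\]
and so $\partial_t(W+Q/\kappa)\le C_*\kappa\,(W+Q/\kappa)$. Thus $W(t)\le C_1e^{C_*\kappa t}W(0)$ as long as $W\le\kappa^2$. The choice $C'=2C_1/\kappa^2$ closes the continuity argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Integration by parts gives
\[
\int w\cdot\nabla\T w\diff\rho_\infty=-\int(\T w)^2\diff\rho_\infty\le0.
\]
The functions $w\cdot\nabla\T w$ with $\|w\|_\HH\le1$ are locally equicontinuous and bounded by $C(1+|\nabla V|)$. By Lemma \ref{lem:mf}, their integrals against $\rho_t-\rho_\infty$ tend to zero uniformly in $w$. Hence \eqref{eq:quiet} holds for every $\kappa$ with a suitable $t_0$. We take $\kappa\le\eps/C_*$.
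\end{proof}

\section{Kernels on the unit interval}\label{sect:interval}

From now on $d=1$. A \emph{mode} is a function $f\in C_c^\infty(0,1)$, regarded as a vector field. The \emph{size} of a countable family $\F$ of modes is $|\F|=\sum_{f\in\F}\|f\|_{C^3}^2$, where $\|f\|_{C^3}=\max_{j\le3}\|f^{(j)}\|_\infty$. Let $F$ be the distribution function of $\rho_\infty$. We consider kernels
\begin{equation}\label{eq:K}
K(x,y)=\sum_{f\in\F}\tilde f(x)\tilde f(y),\qquad \tilde f=\frac{f\circ F}{\rho_\infty}\in C_c^\infty(\R).
\end{equation}
We have $\T\tilde f=f'\circ F$. Hence the substitution $u=F(x)$ turns the target into the Lebesgue measure on $(0,1)$, and turns \eqref{eq:ode} and \eqref{eq:pde} into
\begin{equation}\label{eq:u}
\partial_t\mu_t+\partial_u(\mu_t\,v_\F[\mu_t])=0,\qquad v_\F[\mu]=\sum_{f\in\F}\Big(\int f'\diff\mu\Big)f .
\end{equation}
This is \eqref{eq:pde} with $V=0$ and kernel $\sum f\otimes f$. The squared Stein discrepancy is $\sum_f(\int f'\diff\mu)^2$, and the entropy is $H(\mu)=\int_0^1(\mu\log\mu-\mu+1)\diff u$.

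Let $|\F|\le1$. As in Lemma \ref{lem:mf}, if $H(\mu_0)<\infty$, then $H(\mu_t)$ is nonincreasing and the Stein discrepancy tends to zero. Also $\|w\|_{C^3}\le\|w\|_\HH$, so Lemma \ref{lem:stab} holds with an absolute constant $C_*$.

We will often use continuous dependence on the data. Let $|\F|,|\G|\le1$. Suppose that $\mu_t$ and $\nu_t$ are transported by $v_\F[\mu_t]+\mathbf b_t$ and $v_{\F\cup\G}[\nu_t]+\mathbf b_t$, with flows $X_t$ and $Y_t$ and a common Lipschitz field $\mathbf b_t$. Since $\|v_\F[\mu]\|_{C^1}\le|\F|$ and $\|v_\F[\mu]-v_\F[\nu]\|_\infty\le|\F|\,\W_1(\mu,\nu)$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:cont}
\W_1(\mu_t,\nu_t)+\|X_t-Y_t\|_\infty\le Ce^{Ct}\big(\W_1(\mu_0,\nu_0)+|\G|\big),
\end{equation}
where $C$ depends only on the Lipschitz constant of $\mathbf b$.

Fix $r\in(0,1/100)$. We measure collapse by
\[
\Psi(\mu)=\int\min\big(|u-\tfrac12|,\tfrac14\big)\diff\mu(u).
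\]
Let $A_0=(r,1-r)$ and $m_0=1$. For $n\ge1$ let
\[
I_n=(2^{-n}r,\,2^{1-n}r),\qquad U_n=1-I_n,\qquad \Omega_n=(\inf I_n,\ \inf U_n),\qquad\delta_n=2^{-n}/100 .
\]
Split $I_n$ into three open intervals $A_n$, $\hat A_n$, $B_n$ of equal length $m_n=2^{-n}r/3$. The cascade will occupy the intervals $I_n$, and the relay the intervals $U_n$. We often describe a mode in an increasing affine coordinate on a subinterval. It is then transformed as a vector field, so that its derivative does not depend on the coordinate.

\section{The cascade}\label{sect:cascade}

Put $L_0=\log(1/r)$ and define, for $n\ge1$,
\begin{equation}\label{eq:numbers}
\eta_n=(1-15\delta_n)\frac{m_n}{m_{n-1}},\qquad \omega_n=\frac{\delta_n}{12}\,e^{-L_{n-1}/\eta_n},\qquad L_n=2+\log\frac1{\omega_n}.
\end{equation}
Then $m_nL_n=(1-15\delta_n)^{-1}m_{n-1}L_{n-1}+m_n(2+\log(12/\delta_n))$, and therefore
\begin{equation}\label{eq:budget}
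\sup_n m_nL_n<\infty .
\end{equation}
This bound will allow a fixed amount of entropy to start the cascade at any level.

Let $\ell_0$ be a mode supported in $A_0$, with $\ell_0'\ge-1$ and $\ell_0(u)=\frac12-u$ on $[2r,1-2r]$. For $n\ge1$, let $y\in(0,1)$ be the affine coordinate on $A_n$, and write $\delta=\delta_n$, $\omega=\omega_n$, $p=1-\delta$. We fix two nonnegative modes in $A_n$:
\begin{itemize}
\item $\ell_n$ is supported in $(0,p+3\omega)$, satisfies $\ell_n'\ge-1$, and equals $p+2\omega-y$ on $[\delta,p+\omega]$;
\item $e_n$ is supported in $[p,1)$ and satisfies $|e_n'|\le1$; its derivative is nondecreasing on $(0,p+\delta/3]$ and equals $1$ on $[p+\omega,p+\delta/3]$.
\end{itemize}
Thus $\ell_n$ gathers almost all the mass of $A_n$ into a narrow cluster, at a place where $e_n$ expands it. Let $\hat\ell_n$ and $\hat e_n$ be their translates to $\hat A_n$.

\begin{Def}[trigger]\label{def:trigger}
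A mode $\ell$ is an $(n,\sigma)$-trigger for $\F$ if the following holds. Let $H(\mu_0)\le\sigma$, and let $a:[0,T]\to[0,\sigma]$ be continuous with $\int_0^Ta\diff t=L_n$. Then the measure transported by $v_\F[\mu_t]+a(t)\ell$ satisfies
\[
\Psi(\mu_t)\le\psi_n:=(3-2^{-n})\,r\qquad\text{for some }t\in[0,T].
\]
\end{Def}

With $\sigma_0=r^2$, the mode $\ell_0$ is a $(0,\sigma_0)$-trigger for the empty family. Indeed, Pinsker's inequality gives $\Psi(\mu_T)\le\frac12e^{-L_0}+\frac14(4r+\sqrt{2\sigma_0})\le2r$.

A trigger has to work however slowly it is pulled. For this reason each lever gets a brake, which keeps it almost at rest until it is fully loaded. Let $\beta_0\in C^\infty(\R)$ be even, positive exactly on $(-1,1)$ and nonincreasing on $[0,1]$, and let $Y_s$ be its flow.

\begin{lem}\label{lem:brake}
The function $b_0(s)=-\int_{-1}^1\beta_0'(Y_s(y))\diff y$ is odd and is nonnegative for $s\ge0$. It satisfies $b_0'(0)>0$ and $b_0(s)\to0$ as $s\to\infty$.
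\end{lem}

The proof is in Appendix \ref{app}. We can now add one level to the cascade.

\begin{lem}\label{lem:cascade}
Let $n\ge1$ and $\sigma>0$. There is a mode $f$, supported in $A_{n-1}\cup A_n\cup\hat A_n\cup B_n$, such that for every sufficiently small $\lambda>0$ there is $\sigma'>0$ with the following property. Let $\F$ and $\G$ be finite families such that
\begin{itemize}
\item $|\F|\le1$, the modes of $\F$ vanish on $I_n$ and at the endpoints of $A_{n-1}$, and $\ell_{n-1}$ is an $(n-1,\sigma)$-trigger for $\F$;
\item $|\G|\le\sigma'$ and the modes of $\G$ vanish on $A_n\cup B_n$.
\end{itemize}
Then $\ell_n$ is an $(n,\sigma')$-trigger for $\F\cup\{\sqrt\lambda f\}\cup\G$. The same holds with $\hat A_n,\hat\ell_n$ in place of $A_n,\ell_n$.
\end{lem}

\begin{proof}
We drop the index $n$ from $A,\hat A,B,m,\delta,\eta,\omega,\ell,e,\hat e$. Let $u_0$ be the midpoint of $B$. For small $h>0$ put
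\[
\beta(u)=c\,\beta_0\Big(\frac{u-u_0}h\Big),\qquad c=\frac{(1-5\delta)m}{\max b_0},\qquad f=e+\hat e+\beta+\eta\,\ell_{n-1}.
\]
If the Lebesgue measure is transported by $\beta$ for time $\tau$, the integral of $\beta'$ becomes $-b(\tau)$, where $b(\tau)=c\,b_0(c\tau/h)$. By Lemma \ref{lem:brake} there are $0<\tau_0<\tau_*$, both proportional to $h$, such that
\[
|b|\le b(\tau_0)=-b(-\tau_0)=(1-5\delta)m,\qquad b\le\delta m\ \text{ on }[\tau_*,\infty).
\]
We choose first $h$, then $\lambda$, then $\sigma'$. By $o(1)$ we denote quantities which these choices make as small as we wish, uniformly in $\F$, $\G$, $a$ and $\mu_0$. The choice of $h$ does not depend on $\lambda$, and constants $C$ do not depend on $h,\lambda,\sigma'$. By symmetry it suffices to treat $\ell$.

Let $\mu_0$ and $a$ be as in Definition \ref{def:trigger}, with $\sigma'$ in place of $\sigma$. The velocity is $v_{\F\cup\G}[\mu_t]+\dot\tau f+a\ell$, where
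\[
\dot\tau=\lambda\theta,\qquad \theta=\int f'\diff\mu_t,\qquad\tau(0)=0.
\]
It equals $\dot\tau e+a\ell$ on $A$ and $\dot\tau\beta$ on $B$. The sets $A$, $B$ and $O=(0,1)\setminus(A\cup B)$ are invariant under the flow $X_t$. Let $\alpha(t)=\int_0^ta$. Let $t_*$ be the first time when $|\tau|=\tau_*$, or $T$ if there is no such time.

\smallskip
\underline{Estimates on $[0,t_*]$.} Let $E_s$ and $\Lambda_s$ be the flows of $e$ and $\ell$. On $A$, the map $\widetilde X=E_{-\tau}\circ X_t$ satisfies
\[
\partial_t\widetilde X=a\,E_{-\tau}'(X_t)\,\ell(X_t)=a\,\big(\ell(\widetilde X)+O(\tau_*)\big).
\]
Since $\alpha\le L_n$, it follows that
\begin{equation}\label{eq:flowA}
|X_t-\Lambda_{\alpha(t)}|\le C\tau_*\qquad\text{on }A.
\end{equation}
On $B$, the measure $\mu_t$ is determined by $\mu_0$ and $\tau(t)$. By Pinsker's inequality, $\int\beta'\diff\mu_t=-b(\tau)+o(1)$ at all times.

Let $H_O$ be the part of the integral $H(\mu_t)$ over $O$. Its derivative is minus the integral over $O$, against $\mu_t$, of the derivative of the velocity. Thus
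\[
\partial_tH_O=-\sum_{g\in\F\cup\G}\Big(\int g'\diff\mu_t\Big)^2-\lambda\theta^2+\dot\tau\int(e'+\beta')\diff\mu_t .
\]
The time integral of $\dot\tau\int\beta'\diff\mu_t$ is at most $\tau_*$, because $\int\beta'\diff\mu_t$ is a function of $\tau$ bounded by $1$. For the other term put $J(\tau,u)=\int_0^\tau e'(E_{-s}(u))\diff s$. Then $\partial_\tau J+e\,\partial_uJ=e'$ and $|J|+|\partial_uJ|\le C\tau_*$, so that
\[
\dot\tau\int e'\diff\mu_t=\partial_t\int J(\tau,u)\diff\mu_t-a\int\ell\,\partial_uJ\diff\mu_t
\]
has time integral at most $C\tau_*$. Hence, however large $t_*$ is,
\begin{equation}\label{eq:HO}
H_O\le\sigma'+C\tau_*,\qquad\text{and so}\qquad\|\mu_t-1\|_{L^1(O)}=o(1).
\end{equation}

Let $A^-=\{u\in A:y\le p\}$, and define
\[
M(t)=\int_{A^-}e'(X_t)\diff\mu_0,\qquad D(s)=\int_{A^-}e'(\Lambda_s(u))\diff u .
\]
The function $D$ is nonnegative and nondecreasing. For $s\ge L_n-2=\log(1/\omega)$, the map $\Lambda_s$ sends $[\delta,p]$ into $[p+\omega,p+3\omega]$, and so $D(s)\ge(1-2\delta)m$. By \eqref{eq:flowA}, $M=D(\alpha)+o(1)$. The mass starting in $A\setminus A^-$ is $\delta m+o(1)$. By \eqref{eq:HO}, $\int(\hat e'+\eta\ell_{n-1}')\diff\mu_t=o(1)$. Altogether,
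\begin{equation}\label{eq:theta}
|\theta-D(\alpha)+b(\tau)|\le2\delta m\qquad\text{on }[0,t_*].
\end{equation}

\smallskip
\underline{Release of the brake.} By \eqref{eq:theta}, $\theta>0$ whenever $\tau=-\tau_0$, so $\tau>-\tau_0$ on $[0,t_*]$. Also $\theta\ge\delta m$ once $\alpha\ge L_n-2$. The function $\alpha$ needs time at least $1/\sigma'$ to increase by $1$. If $\lambda\delta m/\sigma'>2\tau_*$, we conclude that $\tau(t_*)=\tau_*$ and $\alpha(t_*)\le L_n-1$. In particular $T\ge t_*+1/\sigma'$.

When $\tau$ first reaches $\tau_0$ we have $\theta\ge0$, and \eqref{eq:theta} gives $D(\alpha)\ge(1-7\delta)m$. By monotonicity of $D$ and by \eqref{eq:flowA},
\begin{equation}\label{eq:loaded}
M(t_*)\ge(1-8\delta)m,\qquad X_{t_*}(A^-)\subset\{y\le p+4\omega\}.
\end{equation}

\smallskip
\underline{Motion after $t_*$.} Let $S=L_{n-1}/(\eta\lambda\delta m)$, and take $\sigma'\le1/S$. On $[t_*,t_*+S]$, let $\nu_t$ start from $\mu_{t_*}$ and be transported by $v_\F[\nu_t]+\dot\tau f+a\ell$, with the same functions $\tau$ and $a$. By \eqref{eq:cont}, $\W_1(\mu_t,\nu_t)=o(1)$.

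The measures $\nu_t$ give constant mass to $A_{n-1}$ and to the part $\{y>p\}$ of $\hat A$. Since $\hat e',\ell_{n-1}'\ge-1$, we get from \eqref{eq:HO} and \eqref{eq:numbers}
\[
\int(\hat e'+\eta\ell_{n-1}')\diff\mu_t\ge-\delta m-\eta m_{n-1}-o(1)\ge-(1-13\delta)m .
\]
The mass starting in $A\setminus A^-$ contributes at least $-2\delta m$ to $\theta$. So does the brake while $\tau\ge\tau_*$. Hence $\theta\ge M-(1-9\delta)m$ while $\tau\ge\tau_*$.

As long as $\theta\ge0$ and $\eta(\tau-\tau_*)\le L_{n-1}$, the points of $X_t(A^-)$ move to the right. Since $e\le(y-p)_+$ and $\ell=0$ beyond $p+3\omega$, they satisfy
\[
y-p\le4\omega\,e^{\tau-\tau_*}\le\delta/3 .
\]
So $M$ is nondecreasing, and \eqref{eq:loaded} gives $\theta\ge\delta m$. By continuity this persists until $\eta(\tau-\tau_*)=L_{n-1}$, which happens no later than $t_*+S$.

Let $\tilde\nu_{t_*}$ equal $\mu_{t_*}$ on $O$ and $\mu_0$ on $A\cup B$. This is a probability measure, and $H(\tilde\nu_{t_*})\le\sigma$ by \eqref{eq:HO}. Transport it by $v_\F[\tilde\nu_t]+\eta\dot\tau\,\ell_{n-1}$. For small $\lambda$ we have $0\le\eta\dot\tau\le\sigma$. The trigger property of $\ell_{n-1}$ therefore gives a time $t\le t_*+S$ with $\Psi(\tilde\nu_t)\le\psi_{n-1}$. Finally, $\tilde\nu_t=\nu_t$ outside $I_n$, and the integrand of $\Psi$ is constant on $I_n$. Hence $\Psi(\mu_t)\le\psi_{n-1}+o(1)\le\psi_n$.
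\end{proof}

\section{The relay}\label{sect:relay}

\subsection{Timers and the initial density}
The following lemma, proved in Appendix \ref{app}, provides a mode which waits near an unstable equilibrium and then moves by a fixed amount.

\begin{lem}\label{lem:timer}
There are an even $\phi\in C_c^\infty(\R)$ with flow $Z_z$, an even smooth probability density $\vartheta$ supported in $\operatorname{supp}\phi$, and $c>0$, such that $\int(\phi')^2\vartheta>0$ and
\[
\Theta(z)=c\int\phi'(Z_z(y))\,\vartheta(y)\diff y
\]
is odd, is positive on $(0,1)$, and satisfies $\Theta'(0)=1$ and $\Theta(1)=0>\Theta'(1)$.
\end{lem}

Let $q_n=m_n/2$, $\xi_n=2(1-\delta_n)$ and $R_{n+1}=\xi_n(R_n-3)$. Then $q_{n+1}R_{n+1}=(1-\delta_n)(q_nR_n-3q_n)$. By \eqref{eq:budget}, we can fix $R_1$ so large that
\begin{equation}\label{eq:R}
R_n-3\ge4L_n,\qquad q_nR_n\ge1\qquad\text{for all }n\ge1 .
\end{equation}

In $U_n$ we choose five disjoint compact intervals. One is the \emph{track} $n$, with affine coordinate $y\in[-9,9]$. The other four are \emph{boxes}, each with an affine coordinate whose range contains a neighbourhood of $\operatorname{supp}\phi$. The initial density $\mu_0$ is defined as follows.
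\begin{itemize}
\item The track contains only a smooth bump of mass $q_n$, the \emph{carrier} $n$. It is supported in $\{|y+6|\le1/8\}$ if $n\ge2$, and in $\{|y|<e^{-R_1}\}$ if $n=1$.
\item Each box contains the measure $q_nZ_{z_0}^{\#}\vartheta$. The number $z_0\in[0,1/4]$ is the \emph{seed} of the box. It is $0$ until we choose it otherwise.
\item On the rest of $U_n$, the density is smooth, nonnegative and equal to $1$ near the endpoints, and it is such that $\mu_0(U_n)=|U_n|$.
\item On $(0,1-r]$ the density equals $1$.
\end{itemize}
Apart from the seeds, we take the configurations in $U_n$, $n\ge2$, to be rescaled copies of each other. Then $\mu_0$ is smooth on $(0,1)$ and bounded.

To the four boxes we attach \emph{timers} $1,2,3,4$, with \emph{strokes} $\Delta=2,4,1,4$ respectively. Consider the field which equals $\phi$ in the box, equals $\Delta$ on the part $[-8,8]$ of the track, and vanishes outside the box and the track. The timer with \emph{rate} $\gamma$ is this field multiplied by $(c\gamma/q_n)^{1/2}$.

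Suppose that the carrier stays in $(-8,8)$ and no other mode acts on the box. Then the carrier does not contribute to the coefficient of the timer in \eqref{eq:u}. The box contains $q_nZ_{z(t)}^{\#}\vartheta$, where the \emph{state} $z$ solves
\begin{equation}\label{eq:timer}
\dot z=\gamma\,\Theta(z),\qquad z(0)=z_0,
\end{equation}
and the timer adds the constant $\Delta\dot z$ to the velocity of the carrier. We denote the four states by $z^1,\dots,z^4$. Let $\zeta$ solve $\dot\zeta=\Theta(\zeta)$ with $\zeta(0)=1/4$. It increases from $0$ to $1$, and $\zeta(s)\asymp e^{s}$ as $s\to-\infty$.

For $N$ independent particles, write the initial positions in a box as $Z_{z_0}(y_i)$. The same description holds, with a state $z_N$ solving \eqref{eq:timer} with $\Theta$ replaced by
\[
\Theta_N(z)=\frac c{Nq_n}\sum_i\phi'(Z_z(y_i)).
\]
We write $o_\PP$ and $O_\PP$ for orders in probability as $N\to\infty$. The next lemma is also proved in Appendix \ref{app}.

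\begin{lem}\label{lem:noise}
Fix $n$ and $\gamma>0$.
\begin{itemize}
\item[(a)] For a fixed positive seed, $\sup_{t\ge0}|z_N-z|=o_\PP(1)$.
\item[(b)] For seeds $z_0\asymp N^{-1/4}$, we have $|z_N-z|=o_\PP(1)$ uniformly on $\{t:z(t)\le1/4\}$.
\item[(c)] For seed $0$ and rate $4\gamma$, there are events of probability tending to $1/2$ on which $z_N$ is decreasing and $z_N(t)=-1+o_\PP(1)$ for $t=\frac{\log N}{4\gamma}+O(1)$.
\end{itemize}
\end{lem}

\subsection{One stage of the relay}
Let $\chi\in C_c^\infty(-\frac12,\frac12)$ satisfy $\chi(y)=y$ for $|y|\le\frac14$. With a subscript indicating the track, define
\[
g_n=\chi(y-4)_n-\xi_n\,\chi(y+4)_{n+1},\qquad \hat g_n=\chi(y-3)_n+\tfrac14\hat\ell_n .
\]
Placed at $y=4$, carrier $n$ expands and compresses carrier $n+1$. Placed at $y=3$, it pulls the trigger $\hat\ell_n$. Timer $3$ is the switch which decides between these positions.

For $\lambda,\Gamma>0$, let $\RR_n$ consist of $\sqrt\lambda g_n$, $\sqrt\lambda\hat g_n$, timers $3,4$ of track $n$, and timers $1,2$ of track $n+1$. The switch has rate $4\gamma$ and the other three timers have rate $\gamma$, where $\gamma=\Gamma\lambda$. For fixed $\Gamma$, all these modes are $\sqrt\lambda$ times fixed functions.

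We say that track $n$ is \emph{ready} at time $s$ if its carrier has stayed in $(-8,8)$ until time $s$, and at that time
\begin{equation}\label{eq:ready}
\max_{\text{carrier}}|y|+2|1-z^1|+4|1-z^2|<e^{-R_n}.
\end{equation}
Let $S_n=(R_n-3)/(\delta_nq_n)$. A \emph{launch state} with switch $\varsigma\in\{0,-1\}$ is a probability measure with the following content in tracks $n$, $n+1$ and their boxes.
\begin{itemize}
\item For track $n$, the states are $(1,1,\varsigma,\frac14)$, and the carrier is supported within $e^{-R_n}$ of $1+\varsigma$.
\item For track $n+1$, we have $z^1=\frac14$ and $z^2=\zeta(-\Gamma S_n)$, and the carrier is the initial one translated by $2z^1+4z^2$.
\end{itemize}
Timers $1,2$ of track $1$ are never used, and conditions on them are omitted. For a family $\F$ vanishing near $\inf U_n$, let $\F^-$ consist of its modes multiplied by the indicator of $(0,\inf U_n)$.

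\begin{lem}\label{lem:relay}
Let $\F$ be a finite family vanishing near $\inf U_n$ and at the endpoints of $\hat A_n$. Suppose that to the right of $\inf U_n$ it acts only through timers $1,2$ of track $n$ and a multiple of $g_{n-1}$ (not at all if $n=1$). Suppose also that $\hat\ell_n$ is an $(n,\sigma)$-trigger for $\F^-$. Then, for $\Gamma$ large and all small $\lambda$, the evolution with the family $\F\cup\RR_n$ has the following properties.
\begin{itemize}
\item[(a)] From any launch state with $\varsigma=0$, track $n+1$ becomes ready. The time and the margin in \eqref{eq:ready} can be taken independent of the launch state.
\item[(b)] From any launch state with $\varsigma=-1$ which equals the Lebesgue measure on $(0,\inf U_n)$, we have $\Psi(\mu_t)\le\psi_n$ at some time $t$.
\end{itemize}
\end{lem}

\begin{proof}
We use the time $s=\lambda t$ and put $s_0=\Gamma^{-1/2}$. In this time the velocities due to $g_n$ and $\hat g_n$ are bounded independently of $\lambda$, $\Gamma$ and the measure. Below, $o(1)$ refers to $\Gamma\to\infty$, uniformly in $\lambda$ and in the launch state.

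Timer $4$ of track $n$ and timer $1$ of track $n+1$ have state $\zeta(\Gamma s)$. Timer $2$ of track $n+1$ has state $\zeta(\Gamma(s-S_n))$. The other timers of track $n$ are at rest. Hence at time $s_0$, carrier $n$ lies within $e^{-R_n}+o(1)$ of $4+\varsigma$, and carrier $n+1$ lies within $\frac18+o(1)$ of $-4$. Throughout the proof carrier $n$ stays away from the support of $g_{n-1}$.

(a) On $[s_0,S_n-s_0]$ the total translation due to the timers is $o(1)$. As long as the carriers are within $\frac14$ of $4$ and $-4$, we have $\int g_n'\diff\mu=q_n-\xi_nq_{n+1}=\delta_nq_n$. Their points then satisfy, respectively,
\[
|y-4|\le(e^{-R_n}+o(1))\,e^{R_n-3}<\tfrac14,\qquad |y+4|\le\tfrac18e^{-\xi_n\delta_nq_n(s-s_0)}+o(1)<\tfrac14 .
\]
So these bounds hold on the whole interval. During $[S_n-s_0,S_n+s_0]$, carrier $n+1$ moves by $4+o(1)$. It ends in $\{|y|\le\frac18e^{-R_{n+1}}+o(1)\}$, with $z^1,z^2=1-o(1)$. This gives \eqref{eq:ready} for track $n+1$.

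(b) On $(0,\inf U_n)$ the velocity, in the original time, is $v_{\F^-}[\mu_t]+a\hat\ell_n$, where $a=\frac\lambda4\int\hat g_n'\diff\mu_t=O(\lambda)$. Extend this part of $\mu_t$ by the Lebesgue measure on the right; this does not change $\Psi$. The entropy of the extension starts from $0$ and has derivative at most $C|a|$. At $s=s_0$ it is therefore $o(1)$, hence at most $\sigma$.

Afterwards, as long as carrier $n$ is within $\frac14$ of $3$, we have $\int\hat g_n'\diff\mu_t\ge q_n-m_n/4>0$, because $\mu_t(\hat A_n)=m_n$. Thus $a$ is bounded below by a positive constant, and $a\le\sigma$ for small $\lambda$. The carrier satisfies $|y-3|\le(e^{-R_n}+o(1))\exp(4\int a\diff t)$, the integral starting at $s=s_0$. By \eqref{eq:R}, this stays below $\frac14$ until $\int a\diff t=L_n$. The trigger property concludes the proof.
\end{proof}

\section{The induction and proof of Theorem \ref{thm:main}}\label{sect:induction}

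Fix a sequence of modes $(\varphi_j)$ which contains, for each $n$, a $C^1$-dense subset of $C_c^\infty(\Omega_n)$. These modes will make the kernel identify the target. They also return the parts of the construction already used to equilibrium.

\begin{lem}\label{lem:reset}
Let $n\ge1$ and $H_0,\varrho>0$. For all large $J$ the following holds. Suppose that $H(\mu)\le H_0$, $\mu(\Omega_n)=|\Omega_n|$, and $\int\varphi_j'\diff\mu=0$ for all $j\le J$ with $\operatorname{supp}\varphi_j\subset\Omega_n$. Then the restrictions of $\mu$ and of the Lebesgue measure to $\Omega_n$ are at $\W_1$ distance less than $\varrho$.
\end{lem}

\begin{proof}
Otherwise, by the entropy bound, a sequence of counterexamples with $J\to\infty$ has a weak limit point in $L^1$. This limit has zero distributional derivative on $\Omega_n$ and gives it mass $|\Omega_n|$. So it equals $1$ there, a contradiction.
\end{proof}

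\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct finite families
\[
\F_1=\{\sqrt{\lambda_1}f_1\},\qquad \F_{n+1}=\F_n\cup\RR_n\cup\{\sqrt{\lambda_{n+1}}f_{n+1}\}\cup\D_n .
\]
Here $f_n,\lambda_n,\sigma_n$ are the $f,\lambda,\sigma'$ of Lemma \ref{lem:cascade} applied with $\sigma=\sigma_{n-1}$. The family $\D_n$ consists of small positive multiples of those $\varphi_j$, $j\le J_n$, which are supported in $\Omega_n$, where $J_n\ge n$. We put $\D_0=\emptyset$.

The three groups are added in the order written, and each can be made arbitrarily small in every $C^k$ norm. We always keep the total size below $1$ and require $|\D_{n-1}|,|\RR_n|\le\sigma_n/2$. We also require that, for the modes added at step $n$, the squares of the $n$-th Schwartz norms of $\tilde f$ add up to at most $2^{-n}$.

The induction hypothesis is that the mean-field solution for $\F_n$, with the seeds chosen so far, has track $n$ ready at some time $s_n$. It holds for $n=1$ with $s_1=0$.

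\smallskip
\underline{Choice of $\RR_n$.} Apply Lemma \ref{lem:cascade} successively at the levels $j<n$ with $\G=\D_{j-1}\cup\RR_j$, all modes being restricted to $(0,\inf U_n)$. Then apply its second version at level $n$ with $\G=\D_{n-1}$. The conditions on the supports hold by construction. We find that $\hat\ell_n$ is an $(n,\sigma_n)$-trigger for $\F_n^-$, so Lemma \ref{lem:relay} applies to $\F_n$.

Fix $\Gamma$ as in that lemma, and add $\RR_n$ with zero seeds. By \eqref{eq:cont}, we can take $\lambda$ so small that track $n$ is still ready at time $s_n$. The new timers are at rest. After time $s_n$, carrier $n$ is only translated by timers $1,2$, and it converges to a measure supported in $\{|y|<e^{-R_n}\}$.

Let $\nu$ be the launch state with $\varsigma=-1$ and this carrier, equal to the Lebesgue measure on $(0,\inf U_n)$ and to $\mu_0$ where nothing else is prescribed. Let $S^*$ be the time given by Lemma \ref{lem:relay}(b). Put $\Pi(u)=\max(u,\inf I_n)$. The evolution with the family $\F_n\cup\RR_n$ commutes with $\Pi^{\#}$, and $\Pi^{\#}$ does not change $\Psi$. By \eqref{eq:cont} there is $\varrho>0$ such that, after any further addition of modes of total size at most $\varrho$, every solution satisfies
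\begin{equation}\label{eq:tolerance}
\W_1(\Pi^{\#}\mu_t,\Pi^{\#}\nu)\le\varrho\quad\Longrightarrow\quad\Psi(\mu_{t+S^*})<3r .
\end{equation}

\smallskip
\underline{Choice of $\lambda_{n+1}$ and $\D_n$.} Fix $\kappa\in(0,1)$ with $C_*\kappa\le\gamma/4$, where $\gamma=\Gamma\lambda$. Take $\lambda_{n+1}$ with $\lambda_{n+1}\|f_{n+1}\|_{C^3}^2\le\kappa/2$. Take $J_n$ from Lemma \ref{lem:reset}, with $H_0=H(\mu_0)$ and accuracy $\varrho'=\min(\varrho/3,\kappa/4)$. Make both additions so small that their total size is at most $\varrho$, track $n$ is still ready at time $s_n$, and the limit of its carrier changes by at most $\varrho/3$ in $\W_1$. This defines $\F_{n+1}$.

Let $\bar\mu_t$ be the mean-field solution for $\F_{n+1}$, the new seeds being still zero. All modes vanish near the endpoints of $\Omega_n$, so $\bar\mu_t(\Omega_n)=|\Omega_n|$. The Stein discrepancy of $\bar\mu_t$ tends to zero, so Lemma \ref{lem:reset} applies to each of its limit points. Hence
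\begin{equation}\label{eq:bulk}
\W_1\big(\bar\mu_t|_{\Omega_n},\diff u|_{\Omega_n}\big)\le\varrho'\qquad\text{for all large }t.
\end{equation}

For $t\ge s_n$, neither carrier $n$ nor carrier $n+1$ meets the support of $g_{n-1}$, $g_n$ or $\hat g_n$. So the part of $\bar\mu_t$ in $(0,\inf U_n)$ evolves on its own. Placing the remaining mass at the point $\inf U_n$, we obtain a solution $\bar\mu^-_t$ of \eqref{eq:u} for the family $\F_{n+1}$ restricted to $(0,\inf U_n)$.

Let $w$ lie in the unit ball of the corresponding space $\HH$. Then $ww''$ is $2$-Lipschitz and $\int_{\Omega_n}ww''\diff u\le0$. Outside $\Omega_n$ only $f_{n+1}$ contributes to $w$, so $|ww''|\le\kappa/2$ there. By \eqref{eq:bulk}, $\bar\mu_t^-$ satisfies \eqref{eq:quiet} for all large $t$.

\smallskip
\underline{Choice of the seeds.} The family $\F_{n+1}$ is now fixed, and we let $N\to\infty$. Define $\bar t_N$ by $\zeta(-\gamma\bar t_N)=N^{-1/4}$, so that
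\[
\bar t_N=\frac{\log N}{4\gamma}+O(1).
\]
Timer $4$ of track $n$ and timer $1$ of track $n+1$ get the seed $N^{-1/4}$. Timer $2$ of track $n+1$ gets the seed $\zeta(-\gamma\bar t_N-\Gamma S_n)\asymp N^{-1/4}$. The switch keeps the seed $0$. Let $\mu_t$ be the mean-field solution with these seeds, and let $\mu^N_t$ be the particle system sampled from $\mu_0$. By \eqref{eq:cont}, on $[0,s_n]$ both are within $O_\PP(N^{-1/4})$ of $\bar\mu_t$ in $\W_1$, and their flows are as close to that of $\bar\mu_t$.

In the mean-field solution the switch stays at $0$. On $[s_n,\bar t_N]$ the two carriers are only translated. At time $\bar t_N$, the carriers and the states of the timers differ by $o(1)$ from those of a launch state with $\varsigma=0$, which we take equal to $\mu_{\bar t_N}$ elsewhere. By Lemma \ref{lem:relay}(a) and \eqref{eq:cont}, track $n+1$ is ready at some time $s_{n+1}\ge\bar t_N$ when $N$ is large. Here we assume, as we may, that the additions in the previous step were small compared with the margin in Lemma \ref{lem:relay}(a). This is the induction hypothesis for $n+1$.

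\smallskip
\underline{The particle system.} We work on the event of Lemma \ref{lem:noise}(c) for the switch. Apply Lemma \ref{lem:noise}(a) to timers $1,2$ of track $n$, and Lemma \ref{lem:noise}(b) to the three timers just seeded. Outside an event of probability $o(1)$, a continuity argument shows that on $[s_n,\bar t_N]$ the carriers are only translated, with carrier $n$ in $(-2,2)$ and carrier $n+1$ in $(-7,-5)$. It follows that, to the right of $\inf U_n$, the measure $\mu^N_{\bar t_N}$ converges in probability to a measure within $\varrho/3$ of $\nu$.

It also follows that, on $[s_n,\bar t_N]$, the particles in $(0,\inf U_n)$ evolve on their own. Define $\mu^{N,-}_t$ in the same way as $\bar\mu^-_t$. On the unit interval $\W_2^2\le\W_1$, so $\W_2(\mu^{N,-}_{s_n},\bar\mu^-_{s_n})=O_\PP(N^{-1/8})$. Since $e^{C_*\kappa\bar t_N}=O(N^{1/16})$, Lemma \ref{lem:stab} gives
\[
\W_2\big(\mu^{N,-}_{\bar t_N},\bar\mu^-_{\bar t_N}\big)=O_\PP(N^{-1/16}).
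\]
Together with \eqref{eq:bulk}, this shows that $\W_1(\Pi^{\#}\mu^N_{\bar t_N},\Pi^{\#}\nu)\le2\varrho/3+o_\PP(1)$ on our event. By \eqref{eq:tolerance},
\[
\liminf_{N\to\infty}\PP\big(\Psi(\mu^N_{\bar t_N+S^*})<3r\big)\ge\frac12 .
\]
Since $\limsup T_N/\log N=\infty$, we can choose an arbitrarily large $N=N_n\ge n$ such that this probability exceeds $2/5$ and $t_n:=\bar t_{N_n}+S^*\le T_{N_n}$. We also require $\bar t_{N_n}\ge n$. This fixes the seeds and completes step $n$.

\smallskip
\underline{Passage to the limit.} By \eqref{eq:cont}, sufficiently small later modes change all solutions arbitrarily little up to time $\max(t_n,s_n)$. Sufficiently small later seeds change $\mu_0$ arbitrarily little in $L^1$, and hence change the law of $N_n$ initial particles arbitrarily little in total variation. We impose these restrictions on all later steps; the seeds are made small by taking $N$ large. For $\F=\bigcup_n\F_n$ and the final density $\mu_0$ we then have, for every $n$,
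\begin{equation}\label{eq:final}
\PP\big(\Psi(\mu^{N_n}_{t_n})<4r\big)\ge\frac13 ,
\end{equation}
and the mean-field solution has carrier $n$ in $\{|y|<e^{-R_n}\}$ at time $s_n$.

Define $K$ by \eqref{eq:K}, and put $\rho_0=(\mu_0\circ F)\rho_\infty$. Then $K$ is a Schwartz function, and $\rho_0\le C\rho_\infty$ is smooth. The family $\F$ contains a positive multiple of every $\varphi_j$, so $K$ is strictly positive definite. If $v[\mu]=0$, then $\int\varphi_j'\diff F^{\#}\mu=0$ for all $j$. So $F^{\#}\mu$ has zero derivative on $(0,1)$, and $\mu=\rho_\infty$. Thus Assumption \ref{ass} holds, and $\rho_t\to\rho_\infty$ by Lemma \ref{lem:mf}.

Choose $\eps'\in(0,\frac14)$ such that $F^{-1}([\frac12-\eps',\frac12+\eps'])\subset[x_*-\eps,x_*+\eps]$, and take $r\le\eps\eps'/4$ at the start. Markov's inequality then turns \eqref{eq:final} into \eqref{eq:collapse}. Finally, $\mu_{s_n}$ gives mass at least $q_n$ to an interval of length $e^{-R_n}$. By Jensen's inequality and \eqref{eq:R}, for large $n$,
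\[
H(\mu_{s_n})\ge q_n(R_n+\log q_n-1)\ge1-o(1).
\]
Since $s_n\to\infty$ and the entropy is nonincreasing, $\KL(\rho_t\|\rho_\infty)\ge1$ for all $t$.
\end{proof}

We also justify the claim about the Stein discrepancy made in the introduction. The function $\sum_{f\in\F}(\int f'\diff\mu)^2$ is continuous on the compact set of probability measures on $[0,1]$. It vanishes only at convex combinations of the Lebesgue measure, $\delta_0$ and $\delta_1$ (here Dirac masses), and these have $\Psi\ge3/16>4r$. So it is bounded below by a positive constant on the events in \eqref{eq:final}.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T_N\le A\log N$. Since $\rho_0$ has a finite third moment, \cite[Theorem 1]{FG} gives $\E\,\W_2(\rho^N_0,\rho_0)\le CN^{-a}$ for some $a>0$. Hence $\W_2(\rho_0^N,\rho_0)\le N^{-a/2}$ with probability tending to one. On this event, \eqref{eq:subexp} with $\eps=a/(4A)$ gives $\sup_{t\le T_N}\W_2(\rho^N_t,\rho_t)\le CN^{-a/4}$ for large $N$. As $\|\rho^N_t-\rho_t\|_{\BL^*}\le\min(2,\W_2(\rho^N_t,\rho_t))$, we obtain (ii).

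If (i) fails, apply Theorem \ref{thm:main} with the Gaussian target and a small $\eps$. Since $\rho_{t_n}\to\rho_\infty$, estimate \eqref{eq:collapse} shows that $\E\|\rho^{N_n}_{t_n}-\rho_{t_n}\|_{\BL^*}$ does not tend to zero.
\end{proof}

\appendix
\section{Technical proofs from Sections \ref{sect:cascade} and \ref{sect:relay}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:brake}]
Since $\beta_0$ is even, $Y_{-s}(-y)=-Y_s(y)$, and so $b_0$ is odd. Next, $b_0'(0)=-\int\beta_0''\beta_0=\int(\beta_0')^2>0$. As $s\to\infty$ we have $Y_s(y)\to1$ for $|y|<1$. Since $\beta_0'(1)=0$, this gives $b_0(s)\to0$.

The density of $Y_s^{\#}\diff y$ on $(-1,1)$ is $\beta_0(Y_{-s}(y))/\beta_0(y)$. For $s,y>0$ we have $|Y_{-s}(y)|\le Y_s(y)=|Y_{-s}(-y)|$, so this density is at least as large at $y$ as at $-y$. Since $\beta_0'$ is odd and nonpositive on $(0,1)$, we get $b_0(s)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:timer}]
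Take an even $\phi\in C_c^\infty(\R)$ with $\phi(y)=2-\cos y$ on $[-4,4]$. If $\vartheta$ is replaced by the Dirac mass at $0$, the integral equals $\sin Z_z(0)$ while $|Z_z(0)|\le4$. This function has simple zeros at $0$ and at the time when $Z_z(0)=\pi$, and it is positive in between. These properties persist for a sufficiently concentrated even density $\vartheta$, because the integral remains odd and changes little in $C^1$. Multiplying $\phi$ by a constant moves the second zero to $1$, and $c$ is chosen so that $\Theta'(0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
The function $\Theta_N$ is an average of $N$ independent smooth functions with mean $\Theta$, particles outside the box contributing zero. Hence $\E\|\Theta_N-\Theta\|^2_{H^2(-2,2)}\le C/N$, and so $\|\Theta_N-\Theta\|_{C^1[-2,2]}=O_\PP(N^{-1/2})$. In particular, with probability tending to one, $\Theta_N$ has attracting zeros within $o_\PP(1)$ of $\pm1$. This and continuous dependence on bounded time intervals prove (a).

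For (b), note that $\Theta(z)\ge z/C$ on $[0,\frac12]$. With probability tending to one, $\Theta_N\ge\Theta/2$ on $[z_0,\frac12]$. The times at which $z_N$ and $z$ reach a given level in $[z_0,\frac12]$ then differ by at most
\[
\frac1\gamma\int_{z_0}^{1/2}\frac{|\Theta_N-\Theta|}{\Theta_N\,\Theta}\diff z=O_\PP(N^{-1/2}/z_0)=O_\PP(N^{-1/4}).
\]
The speeds are bounded, so (b) follows.

For (c), the central limit theorem shows that $\sqrt N\,\Theta_N(0)$ converges to a centred nondegenerate Gaussian variable. Fix $z_1>0$ such that $\Theta'\ge\frac45$ on $[-z_1,0]$. The event that $\Theta_N(0)\le-N^{-3/5}$ and $\Theta_N'\ge\frac34$ on $[-z_1,0]$ has probability tending to $\frac12$. On this event $z_N$ decreases, and
\[
\dot z_N\le-4\gamma N^{-3/5}+3\gamma z_N
\]
until $z_N=-z_1$. This level is therefore reached by time $\frac{\log N}{5\gamma}+O(1)$. The time that remains until $\frac{\log N}{4\gamma}+O(1)$ tends to infinity. As in (a), we conclude that $z_N=-1+o_\PP(1)$ at that time.
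\end{proof}

\end{document}
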